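\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Tight sample and query complexity of the generalized hidden shift problem over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the generalized hidden shift problem over every finite group, in terms of the number of $d$-th roots of group elements. The lower bounds hold for adaptive quantum query algorithms as well as for samples. Over $S_n$ with $n!$ slices, both complexities are $(e^{-1/3}+o(1))n$ at success probability $2/3$.
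\end{abstract}

\section{Introduction}

The algorithms of Simon and Shor \cite{Simon,Shor} are instances of one method: turn oracle calls into copies of a coset state, and then measure the copies. For the hidden subgroup problem (HSP) over any finite group, polynomially many copies contain enough information \cite{EHK}, although the measurement may be expensive. Two questions therefore come before any question of running time. How many copies are needed, and can one do better by using the oracle in some other way?

We study both questions for the generalized hidden shift problem. The oracle consists of $m$ injective functions on a finite group $G$, called slices, each obtained from the previous one by the same unknown shift $h\in G$. Childs and van Dam \cite{CvD} introduced the problem for $G=\Z_N$, where it interpolates between the dihedral HSP ($m=2$) and an abelian HSP ($m=N$). In the dihedral case $O(\log N)$ copies suffice \cite{EH}, and Bacon, Childs and van Dam \cite{BCvD} located a sharp threshold at $\log_2N$ copies. Childs and Wocjan \cite{CW} proposed the nonabelian version and related the case $G=S_n$, $m=2$ to isomorphism of rigid graphs.

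The closest earlier work is that of Zhou \cite{Zhou}, who treats arbitrary $G$ with $m=|G|$ and a uniformly random shift. That paper bounds the sample complexity from above by an average of pairwise overlaps, and from below by $\Omega(\log|G|/\log g(G))$, where $g(G)$ is the largest order of an element. For $S_n$ this leaves a gap between $\Omega(\sqrt{n\log n})$ and $O(n\log n)$.

Lower bounds on copies do not apply to general query algorithms, which may query adaptively and uncompute. Query lower bounds that are tight up to constant factors are known for the abelian HSP \cite{KNP} and for its state version \cite{LCEB}. We do not know of an earlier query lower bound of order $\log N$ even for the ordinary hidden shift problem over $\Z_N$.

We show that a single statistic of the shift governs both models. Throughout, $|G|\ge2$, $m\ge2$ and $\log=\log_2$. Define
\begin{equation}\label{eq:kappa}
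R_d(h):=|\{g\in G:g^d=h^d\}|,\qquad
\kappa(h):=\max_{d\ge2}\log_dR_d(h),\qquad
\kappa_m(h):=\max\{\kappa(h),\log_m|G|\},
\end{equation}
and let $\Phi(x):=\Pr_{h\in G}[\kappa_m(h)\le x]$. For a uniformly random shift, let $p^*_k$ be the optimal success probability with $k$ samples and $p^Q_k$ the optimal success probability with $k$ quantum queries.

\begin{thm}\label{thm:main}
There is an absolute constant $C\geq3$, and for all $G$ and $m$ there is $\beta\in[1,1.21]$, such that for all integers $k\ge1$ and real $s\ge2$,
\begin{align}
\Phi(k/\beta-s)-3\cdot2^{-s}\ \le\ p^*_k\ &\le\ \Phi(k+s)+3\cdot2^{-s},\label{eq:main-sample}\\
p_k^*\ \le\ p^Q_k\ &\le\ \Phi\bigl(k+6\log(k+1)+9+s\bigr)+C\,2^{-s}.\label{eq:main-query}
\end{align}
One has $\beta=1+O(1/\log m)$, and $\beta=1$ if $m=2$ or if the exponent of $G$ divides $m$.
\end{thm}

In the setting $m=|G|$ of \cite{Zhou}, the sample complexity is thus a quantile of $\kappa$ up to an additive constant, and adaptive queries save at most an additive logarithm of that quantile. Corollary~\ref{cor:quantile} gives the precise statement, and Corollary~\ref{cor:worst} gives the worst-case version. For the symmetric group we obtain the leading constant for every $m$.

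\begin{thm}\label{thm:Sn}
Let $G=S_n$ and let $m=m(n)\ge2$ be arbitrary. For a uniformly random shift and success probability $2/3$, the sample complexity and the quantum query complexity are both
\begin{equation}
(1+o(1))\max\{e^{-1/3}n,\ \log_m n!\}.
\end{equation}
If $m=n!$ and $x>0$ is fixed, then $p^*_{\lfloor xn\rfloor}$ and $p^Q_{\lfloor xn\rfloor}$ both tend to $\varrho(1/x)$, where $\varrho$ is Dickman's function.
\end{thm}

Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:setup} defines the two models and describes the states through cosets in $\Z\times G$. Section~\ref{sec:sample} proves \eqref{eq:main-sample}. Section~\ref{sec:query}, which is the main technical part, proves \eqref{eq:main-query}. Section~\ref{sec:groups} derives the consequences for particular groups, including Theorem~\ref{thm:Sn}.

\section{Preliminaries}\label{sec:prelim}

We repeatedly use the estimate
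\begin{equation}\label{eq:zeta}
\sum_{d\ge2}d^{-s}\le2^{-s}+\int_2^\infty x^{-s}\,dx\le3\cdot2^{-s}\qquad(s\ge2).
\end{equation}

\subsection{Quantum state discrimination}

We need a bound on the pretty good measurement (PGM) that holds for each state separately. It is a form of a bound of Montanaro \cite{Montanaro}; an averaged estimate of the same type is used in \cite{Zhou}.

\begin{lem}\label{lem:pgm}
Let $P_g$, $g\in G$, be projectors of rank $r$. Put $\Sigma=\sum_gP_g$ and $E_h=\Sigma^{-1/2}P_h\Sigma^{-1/2}$, with the inverse taken on the support. Then for every $h$,
\begin{equation}
1-\frac1r\tr(E_hP_h)\le\frac1r\sum_{g\ne h}\tr(P_gP_h).
\end{equation}
\end{lem}
\begin{proof}
By Cauchy--Schwarz, and then Jensen's inequality for the spectral distribution of $\Sigma$ in the state $P_h/r$,
\[
\frac1r\tr(E_hP_h)=\frac1r\tr\bigl[(P_h\Sigma^{-1/2}P_h)^2\bigr]\ge\Bigl(\frac1r\tr(P_h\Sigma^{-1/2})\Bigr)^2\ge\Bigl(\frac1r\tr(P_h\Sigma)\Bigr)^{-1}.
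\]
The last expression is $1/(1+u)\ge1-u$, where $u$ is the right side of the claim.
\end{proof}

\subsection{Quantum query algorithms}

Let $S$ be a finite abelian group, for example a set of bit strings. The oracle for $f:X\to S$ is $\ket{z,a}\mapsto\ket{z,a+f(z)}$. In the Fourier basis of the answer register it becomes
\begin{equation}
O_f\ket{z,y,w}=y(f(z))\ket{z,y,w},
\end{equation}
where $y$ ranges over the character group $\hat S$, written additively, and $w$ is a workspace. Inverse and controlled queries cost one query each: replace $y$ by $-y$ or by $0$. An algorithm with $T$ queries prepares $U_TO_fU_{T-1}\cdots O_fU_0\ket0$ and applies a projective measurement $\{\Pi_h\}$.

\begin{lem}[Zhandry {\cite[Section 3.1]{Zhandry15}}]\label{lem:inj}
There is an absolute constant $C_0$ such that, if $|S|\ge|G|$, an algorithm with $T$ queries distinguishes a uniformly random function $G\to S$ from a uniformly random injection with advantage at most $C_0T^3/|S|$.
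\end{lem}

The cited statement is for functions $S\to S$, and the form above follows by restricting the domain.

\subsection{Random permutations}

Write $\cyc(h)$ for the number of cycles of $h\in S_n$ and $L(h)$ for the length of its longest cycle. The following facts are classical; see \cite{ABT}.

\begin{lem}\label{lem:perm}
Let $h\in S_n$ be uniformly random. The expected number of cycles of length $a\le n$ is $1/a$. The expected number of ordered pairs of distinct cycles of lengths $(a,b)$ is at most $1/(ab)$. For fixed $x>0$,
\begin{equation}
\Pr[L(h)\le xn]\to\varrho(1/x)\qquad\text{(Goncharov's theorem)}.
\end{equation}
The limit is continuous in $x$ and equals $1+\ln x$ for $1/2\le x\le1$.
\end{lem}

We also use that $S_n$ has at most $e^{\pi\sqrt{2n/3}}\le e^{3\sqrt n}$ cycle types.

\section{Generalized hidden shift problem over finite groups}\label{sec:setup}

\subsection{Set up}

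Let $X=\{0,\dots,m-1\}\times G$ and $|S|\ge|G|$. An instance with shift $h$ is a function
\begin{equation}\label{eq:instance}
f:X\to S,\qquad f(b,g)=F(gh^{-b}),
\end{equation}
where $F:G\to S$ is injective. Equivalently, the slices are injective and $f(b,g)=f(b+1,gh)$. The task is to output $h$.

Querying $f$ on the uniform superposition and discarding the answer gives one \emph{sample},
\begin{equation}
\rho_h=\frac1{|G|}\sum_{g\in G}\ket{\phi_{g,h}}\bra{\phi_{g,h}},\qquad
\ket{\phi_{g,h}}=\frac1{\sqrt m}\sum_{b=0}^{m-1}\ket{b,gh^b}.
\end{equation}
We define $p_k^*$ as the best probability of identifying a uniform $h$ by a measurement on $\rho_h^{\otimes k}$. We define $p_k^Q$ as the best success probability of a $k$-query algorithm when $h$ is uniform and $F$ is an independent uniform injection. A sample costs one query, so $p_k^*\le p_k^Q$.

Let $k_{\min}(\epsilon)$ and $Q_{\min}(\epsilon)$ be the least $k\ge1$ with $p_k^*\ge\epsilon$ and $p_k^Q\ge\epsilon$, respectively. The worst-case complexities $k_{\rm wc}$ and $Q_{\rm wc}$ require success probability $2/3$ on every instance.

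Write $\exp G$ for the exponent of $G$. We have $\kappa_m(h)\le\log|G|$ for all $h$. Since $R_{\exp G}(h)=|G|$, we also have $\kappa_m=\kappa$ whenever $m\ge\exp G$.

\subsection{Rewriting the hidden shift states in terms of cosets}

Regard $X$ as a subset of the group $\Z\times G$. For a subgroup $J\le\Z\times G$, the nonempty sets $zJ\cap X$ partition $X$; we call them \emph{$J$-blocks}. Let $P_J$ project onto the vectors in $\mathbb C^X$ that are constant on $J$-blocks. Its rank is the number of blocks, and $J\le J'$ implies $P_{J'}\le P_J$.

Put $H_h=\langle(1,h)\rangle$. The $H_h$-blocks are the $|G|$ level sets of $f$, each of size $m$, and
\begin{equation}\label{eq:proj}
\rho_h=\frac1{|G|}P_{H_h}.
\end{equation}

For $g\ne h$, let $d(g,h)$ be the least $d\ge1$ with $g^d=h^d$. It is at least $2$ and divides $\exp G$. Let $c_m(d)$ be the probability that two independent uniform elements of $\{0,\dots,m-1\}$ are congruent modulo $d$. The $(z,z')$ entry of $P_{H_h}$ is $1/m$ if $z^{-1}z'\in H_h$, and $0$ otherwise. Counting the pairs with $z^{-1}z'\in H_g\cap H_h$ gives
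\begin{equation}\label{eq:overlap}
\frac1{|G|}\tr(P_{H_g}P_{H_h})=c_m(d(g,h)).
\end{equation}
For $m=|G|$ this is the overlap computed in \cite{Zhou}.

\section{Upper and lower bounds for sample complexity}\label{sec:sample}

\subsection{Upper bound}

For $d\ge m$ we have $c_m(d)=1/m$. Let $\beta$ be the least number $\ge1$ such that $c_m(d)\le d^{-1/\beta}$ for every divisor $d$ of $\exp G$ with $2\le d<m$.

\begin{lem}\label{lem:beta}
We have $\beta\le1.21$ and $1/\beta\ge1-1/(4\ln m)$. If $m=2$ or $\exp G\mid m$, then $\beta=1$.
\end{lem}
\begin{proof}
For $2\le d<m$, write $m=ud+r$ with $u\ge1$ and $0\le r<d$. Then
\[
d\,c_m(d)=\frac{d\,[r(u+1)^2+(d-r)u^2]}{m^2}=1+\frac{r(d-r)}{m^2}.
\]
This is $1$ when $d\mid m$, and for $m=2$ there is no $d$ to consider. This proves the last claim.

In general $m^2\ge(d+r)^2\ge8r(d-r)$, so $\log_d(d\,c_m(d))\le\log(9/8)<0.17$. Hence $\beta\le1/0.83<1.21$. Also $\log_d(d\,c_m(d))\le d^2/(4m^2\ln d)\le1/(4\ln m)$, because $d^2/\ln d$ increases for $d\ge2$.
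\end{proof}

\begin{prop}\label{prop:upper}
Let $s\ge2$ and $\kappa(h)\le k/\beta-s$. The PGM on $k$ samples fails on $h$ with probability at most
\begin{equation}
|G|m^{-k}+\sum_{2\le d<m}d^{-s}.
\end{equation}
If $\kappa_m(h)\le k/\beta-s$, this is at most $3\cdot2^{-s}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:pgm} and \eqref{eq:overlap}, the failure probability is at most $\sum_{g\ne h}c_m(d(g,h))^k$. The terms with $d(g,h)\ge m$ contribute at most $|G|m^{-k}$. For $d<m$, at most $R_d(h)\le d^{\kappa(h)}$ elements $g$ have $d(g,h)=d$, and together they contribute at most $d^{\kappa(h)-k/\beta}\le d^{-s}$. If also $\log_m|G|\le k/\beta-s$, then $|G|m^{-k}\le m^{-s}$ and \eqref{eq:zeta} applies.
\end{proof}

Averaging over $h$ gives the left inequality in \eqref{eq:main-sample}.

\subsection{Lower bound}

Call a family of probabilities $(p_h)_{h\in G}$ \emph{$t$-bounded} if
\begin{equation}\label{eq:bounded}
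\sum_{h\in G}p_h\le m^t\qquad\text{and}\qquad\sum_{h:\,h^d=x}p_h\le d^t\quad\text{for all }d\ge2,\ x\in G.
\end{equation}
Put $\kappa_m^*:=\max_h\kappa_m(h)$.

\begin{lem}\label{lem:bounded}
If $(p_h)$ is $t$-bounded and $s\ge2$, then
\begin{equation}
\frac1{|G|}\sum_hp_h\le\Phi(t+s)+3\cdot2^{-s}\qquad\text{and}\qquad\min_hp_h\le2^{t-\kappa_m^*}.
\end{equation}
\end{lem}
\begin{proof}
If $\log_m|G|>t+s$, the average is at most $m^t/|G|\le2^{-s}$. Otherwise, every $h$ with $\kappa_m(h)>t+s$ lies, for some $d\ge2$, in a fiber of the map $g\mapsto g^d$ of size greater than $d^{t+s}$. For each $d$ there are at most $|G|d^{-t-s}$ such fibers, so they contribute at most $|G|d^{-s}$ to $\sum_hp_h$. Summing over $d$ and bounding the remaining $p_h$ by $1$ proves the first claim.

For the second claim we may assume $t\le\kappa_m^*$. One of the sums in \eqref{eq:bounded} has $d^{\kappa_m^*}$ terms and is at most $d^t$, where $d=m$ in the case of the first sum. Its smallest term is at most $d^{t-\kappa_m^*}\le2^{t-\kappa_m^*}$.
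\end{proof}

The next proof is the usual dimension bound for state discrimination (see, for example, \cite{Nayak}), applied to each fiber of each power map.

\begin{prop}\label{prop:lower}
For every measurement $\{E_h\}$, the family $p_h=\tr(E_h\rho_h^{\otimes k})$ is $k$-bounded.
\end{prop}
\begin{proof}
The subgroup $J=\langle(d,x)\rangle$ has index $d|G|$, so $\tr P_J\le d|G|$. If $h^d=x$, then $J\le H_h$, and \eqref{eq:proj} gives $\rho_h\le P_J/|G|$. Therefore
\[
\sum_{h:\,h^d=x}p_h\le|G|^{-k}\sum_h\tr(E_hP_J^{\otimes k})\le d^k.
\]
Taking $J$ trivial, so that $\tr P_J=m|G|$, gives $\sum_hp_h\le m^k$.
\end{proof}

Together with Lemma~\ref{lem:bounded}, this completes the proof of \eqref{eq:main-sample}.

\section{Lower bound for query complexity}\label{sec:query}

We now extend Proposition~\ref{prop:lower} to query algorithms. Fix an algorithm with $T\ge1$ queries and put
\begin{equation}
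t:=T+6\log(T+1)+9.
\end{equation}
In this section $p_h$ is the probability that the algorithm outputs $h$ on the oracle \eqref{eq:instance}, where $F$ is a uniformly random \emph{function} $G\to S$. We return to injections at the end.

\begin{prop}\label{prop:query}
For all $G$ and $m$, we have $\sum_{h\in G}p_h\le m^t$.
\end{prop}

We record the queries in the Fourier basis of $F$, as in Zhandry's compressed oracle method \cite{Zhandry19}. A sample-like dimension count applies as long as no two recorded points lie in the same hidden block. We do not try to show that such collisions are rare. A collision reveals a subgroup of $H_h$, and we continue the computation with the blocks of that subgroup. This yields one vector, independent of $h$, from which the final state for every $h$ is recovered exactly. It then remains to bound the norm of that vector.

\subsection{Recording the queries}

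Let $\cJ$ consist of the subgroups $\langle(\ell,x)\rangle$ with $1\le\ell<m$ and $x\in G$, said to have \emph{level} $\ell$, and the trivial subgroup, of level $0$. Write $\ell'\prec\ell$ if $1\le\ell'<m$, $\ell'\mid\ell$ and $\ell'\ne\ell$. In particular $\ell'\prec0$ for all $1\le\ell'<m$. The projection to $\Z$ is injective on each member of $\cJ$. This gives the following two facts.

\begin{itemize}
\item[(J1)] Each $J'\in\cJ$ contains at most one member of $\cJ$ of each level. If $J<J'$ have levels $\ell$ and $\ell'$, then $\ell'\prec\ell$.
\item[(J2)] The members of $\cJ$ inside $H_h$ are $J_\ell(h):=\langle(\ell,h^\ell)\rangle$ for $0\le\ell<m$. If $J$ is one of them and $z,z'\in X$ satisfy $z^{-1}z'\in H_h$, then $\langle J,z^{-1}z'\rangle$ is one of them too.
\end{itemize}
For the last assertion, note that the gcd of two integers of absolute value less than $m$ is less than $m$.

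A \emph{$J$-database} is a function $D$ from the set of $J$-blocks to $\hat S$. A block $B$ is \emph{occupied} if $D(B)\ne0$, and the \emph{size} of $D$ is the number of occupied blocks. Let $\cK_J$ have basis $\ket{z,y,w}\ket D$, where $D$ ranges over the $J$-databases. Let $O_J$ be the permutation of this basis that adds $y$ to the entry of $D$ at the $J$-block of $z$. The operators $U_i$ and $\Pi_h$ act on the first factor. Define
\begin{equation}
\Psi_h:=U_TO_{H_h}U_{T-1}\cdots O_{H_h}U_0\ket0\ket{\mathbf 0}\in\cK_{H_h},
\end{equation}
where $\mathbf 0$ is the empty database.

Write $\Psi_h=\sum_D\psi_D\otimes\ket D$ and view $F$ as a function on $H_h$-blocks. By induction on the number of queries, the final state of the algorithm is $\sum_D\bigl(\prod_BD(B)(F(B))\bigr)\psi_D$. Orthogonality of characters then gives
\begin{equation}\label{eq:parseval}
p_h=\|\Pi_h\Psi_h\|^2.
\end{equation}

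\subsection{A simulation that is independent of the shift}

Let $J\le J'$ be members of $\cJ$. A $J$-database $D$ is \emph{$J'$-separated} if no $J'$-block contains two occupied blocks of $D$. Define $\Gamma_{J'J}:\cK_J\to\cK_{J'}$ to act only on the database, as follows. If $D$ is $J'$-separated, it moves each nonzero entry to the enclosing $J'$-block. Otherwise it sends $\ket D$ to the zero vector. Directly from the definition,
\begin{equation}\label{eq:compose}
\Gamma_{J''J'}\Gamma_{J'J}=\Gamma_{J''J}\qquad(J\le J'\le J'').
\end{equation}

For $J<J'$, let $\Lambda_{J'J}$ project onto the basis vectors $\ket{z,y,w}\ket D$ of $\cK_J$ for which some point $z'$ of an occupied block satisfies $\langle J,z^{-1}z'\rangle=J'$. The subgroup $\langle J,z^{-1}z'\rangle$ depends on $z'$ only through its $J$-block. Hence
\begin{equation}\label{eq:count}
\sum_{J'>J}\Lambda_{J'J}\le T\quad\text{on databases of size at most }T.
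\end{equation}

On $\cK:=\bigoplus_{J\in\cJ}\cK_J$, define
\begin{equation}
O:=\bigoplus_JO_J,\qquad M:=\sum_{J<J'}\Gamma_{J'J}\Lambda_{J'J},\qquad\widetilde O:=(1-M)\,O\,(1-M)^{-1}.
\end{equation}
The inverse exists because $\cJ$ is finite, so $M$ is nilpotent. None of these operators depends on $h$. Finally, let $\Gamma_h:\cK\to\cK_{H_h}$ equal $\Gamma_{H_hJ}$ on $\cK_J$ when $J\le H_h$, and $0$ on the other summands.

\begin{lem}\label{lem:intertwine}
For every $h\in G$, we have $O_{H_h}\Gamma_h=\Gamma_h\widetilde O$.
\end{lem}
\begin{proof}
Write $H=H_h$. It suffices to check
\begin{equation}\label{eq:intertwine}
O_H\,\Gamma_h(1-M)v=\Gamma_h(1-M)\,Ov
\end{equation}
for each basis vector $v=\ket{z,y,w}\ket D\in\cK_J$. If $J\not\le H$, then no $J'\ge J$ lies in $H$, and both sides vanish. So let $J\le H$.

Call a $J$-block a \emph{partner} of $v$ if it is occupied, lies in the $H$-block of $z$, and does not contain $z$. We claim that
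\begin{equation}\label{eq:partner}
\Gamma_h(1-M)v=\begin{cases}\Gamma_{HJ}v&\text{if $v$ has no partner,}\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:compose}, $\Gamma_hMv=\Gamma_{HJ}\sum_{J<J'\le H}\Lambda_{J'J}v$. If $D$ is not $H$-separated, both sides of \eqref{eq:partner} are zero. If $D$ is $H$-separated, then $v$ has at most one partner. With no partner, every $\Lambda_{J'J}$ in the sum annihilates $v$. With one partner, (J2) shows that exactly one of them fixes $v$, while the others annihilate it. This proves the claim.

The operator $O_J$ changes only the entry at the block of $z$, so $v$ and $O_Jv$ have the same partners. If there is a partner, both sides of \eqref{eq:intertwine} vanish by \eqref{eq:partner}. If there is none, the $J$-block of $z$ is the only block inside the $H$-block of $z$ that can be occupied, both before and after the query. The query then does not affect whether the database is $H$-separated, and $O_H\Gamma_{HJ}v=\Gamma_{HJ}O_Jv$. By \eqref{eq:partner}, this is \eqref{eq:intertwine}.
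\end{proof}

Start from $\ket0\ket{\mathbf0}$ in the summand of level $0$, and put
\begin{equation}
\Xi:=U_T\widetilde OU_{T-1}\cdots\widetilde OU_0\ket0\ket{\mathbf0}\in\cK.
\end{equation}
The map $\Gamma_h$ commutes with each $U_i$ and sends the empty database to the empty database. Lemma~\ref{lem:intertwine} and (J2) therefore give
\begin{equation}\label{eq:universal}
\Psi_h=\Gamma_h\Xi=\sum_{\ell=0}^{m-1}\Gamma_{H_h,J_\ell(h)}\,\Xi_{J_\ell(h)}\qquad\text{for every }h\in G,
\end{equation}
where $\Xi_J$ is the component of $\Xi$ in $\cK_J$.

\subsection{Bounding the norm}

Every block has at most $m$ points. For $v=\sum_Dv_D\otimes\ket D\in\cK_J$, define
\begin{equation}
\omega(D):=\prod_{B\text{ occupied}}\frac m{|B|},\qquad\|v\|_\omega^2:=\sum_D\omega(D)\|v_D\|^2.
\end{equation}
On $\cK_{H_h}$ this is the ordinary norm.

\begin{lem}\label{lem:weights}
For $v\in\cK_J$ and $J\le J'$, we have $\|O_Jv\|_\omega\le\sqrt m\,\|v\|_\omega$ and $\|\Gamma_{J'J}v\|_\omega\le\|v\|_\omega$.
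\end{lem}
\begin{proof}
The operator $O_J$ permutes the basis and multiplies each weight by at most $m$. This gives the first bound.

For the second, fix a $J'$-database $D'$. A database $D$ that is mapped to $D'$ is specified by choosing one $J$-block inside each occupied block $B'$ of $D'$. Thus
\[
\sum_{D\mapsto D'}\frac1{\omega(D)}=\prod_{B'\text{ occupied}}\ \sum_{B\subseteq B'}\frac{|B|}m=\frac1{\omega(D')}.
\]
Cauchy--Schwarz gives $\omega(D')\|\sum_{D\mapsto D'}v_D\|^2\le\sum_{D\mapsto D'}\omega(D)\|v_D\|^2$. Now sum over $D'$.
\end{proof}

Define $a$ by $2^a=3(T+1)^{3/2}$, so that $a\ge3$. Put
\[
\theta_0:=m^{2a+1}/9,\qquad\theta_\ell:=\ell^a\quad(1\le\ell<m).
\]
All these numbers are at least $1$, and
\begin{equation}\label{eq:theta}
\sum_{\ell'\prec\ell}\theta_{\ell'}\le3\cdot2^{-a}\theta_\ell=(T+1)^{-3/2}\theta_\ell.
\end{equation}
For $\ell\ge1$ this follows from \eqref{eq:zeta}. For $\ell=0$ the left side is at most $m^{a+1}/(a+1)\le(m/2)^am^{a+1}/3=3\cdot2^{-a}\theta_0$. Equip $\cK$ with the norm
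\begin{equation}
N(v):=\sum_{\ell=0}^{m-1}\theta_\ell N_\ell(v),\qquad N_\ell(v)^2:=\sum_{J\text{ of level }\ell}\|v_J\|_\omega^2.
\end{equation}

\begin{lem}\label{lem:M}
If $v$ is supported on databases of size at most $T$, then $N(Mv)\le N(v)/(T+1)$.
\end{lem}
\begin{proof}
Let $M_{\ell'\ell}$ be the part of $M$ that maps level $\ell$ to level $\ell'$. By (J1), it vanishes unless $\ell'\prec\ell$, and each $J'$ receives a term from at most one $J$ of level $\ell$. Lemma~\ref{lem:weights} and \eqref{eq:count} give
\[
N_{\ell'}(M_{\ell'\ell}v)^2\le\sum_{J\text{ of level }\ell}\ \sum_{J'>J}\|\Lambda_{J'J}v_J\|_\omega^2\le T\,N_\ell(v)^2.
\]
By the triangle inequality and \eqref{eq:theta},
\[
N(Mv)\le\sqrt T\sum_\ell N_\ell(v)\sum_{\ell'\prec\ell}\theta_{\ell'}\le\frac{N(v)}{T+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:query}]
The operator $M$ does not increase the size of a database, and $O$ increases it by at most one. So only databases of size at most $T$ occur in the construction of $\Xi$. Each $U_i$ preserves $N$. By Lemmas~\ref{lem:weights} and \ref{lem:M} and the series $(1-M)^{-1}=\sum_jM^j$, each application of $\widetilde O$ multiplies $N$ by at most
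\[
\frac{1+1/(T+1)}{1-1/(T+1)}\sqrt m=\Bigl(1+\frac2T\Bigr)\sqrt m.
\]
The initial vector has norm $\theta_0$. Hence
\begin{equation}\label{eq:Xi}
N(\Xi)\le e^2m^{T/2}\theta_0\le m^{T/2+2a+1}.
\end{equation}

Next apply \eqref{eq:parseval} and \eqref{eq:universal}. The projectors $\Pi_h$ commute with the maps $\Gamma_{J'J}$, so Minkowski's inequality and Lemma~\ref{lem:weights} give
\begin{align*}
\Bigl(\sum_hp_h\Bigr)^{1/2}
&\le\sum_{\ell=0}^{m-1}\Bigl(\sum_h\|\Pi_h\Xi_{J_\ell(h)}\|_\omega^2\Bigr)^{1/2}\\
&\le\sum_{\ell=0}^{m-1}\Bigl(\sum_{J\text{ of level }\ell}\ \sum_h\|\Pi_h\Xi_J\|_\omega^2\Bigr)^{1/2}
\le\sum_{\ell=0}^{m-1}N_\ell(\Xi)\le N(\Xi).
\end{align*}
The third inequality uses that the $\Pi_h$ are mutually orthogonal. Finally, square \eqref{eq:Xi} and note that $4a+2=6\log(T+1)+4\log3+2\le t-T$.
\end{proof}

\begin{cor}\label{cor:tbounded}
The family $(p_h)$ is $t$-bounded.
\end{cor}
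\begin{proof}
For $d\ge m$, the condition in \eqref{eq:bounded} follows from Proposition~\ref{prop:query}. Let $2\le d<m$ and fix $x\in G$. Whenever $h^d=x$,
\[
f(b+jd,g)=F(gx^{-j}h^{-b})=f(b,gx^{-j}).
\]
Each query can thus be answered by one query to the first $d$ slices, using only the fixed element $x$. This gives a $T$-query algorithm for the problem with $d$ slices, and it has the same success probability $p_h$ for all $h$ with $h^d=x$. Apply Proposition~\ref{prop:query} with $d$ in place of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the last inequality of \eqref{eq:main-query} remains; take $T=k$. If $t+s\ge\log|G|$, then $\Phi(t+s)=1$ and there is nothing to prove. Otherwise, for each fixed $h$, Lemma~\ref{lem:inj} shows that replacing $F$ by a random injection changes $p_h$ by at most
\[
C_0T^3/|G|\le C_02^t/|G|\le C_02^{-s}.
\]
Corollary~\ref{cor:tbounded} and Lemma~\ref{lem:bounded} give the result with $C=3+C_0$.
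\end{proof}

\section{Consequences for finite groups}\label{sec:groups}

\subsection{Average case and worst case}

Let $K_\epsilon:=\min\{x:\Phi(x)\ge\epsilon\}$ be the $\epsilon$-quantile of $\kappa_m$. Solving Theorem~\ref{thm:main} for $k$ gives the following.

\begin{cor}\label{cor:quantile}
Let $0<\delta<\min\{\epsilon,1-\epsilon\}$ and $s=\log(C/\delta)$. Then
\begin{align}
K_{\epsilon-\delta}-s\ \le\ k_{\min}(\epsilon)\ &\le\ \beta(K_{\epsilon+\delta}+s)+1,\\
K_{\epsilon-\delta}-6\log(K_{\epsilon-\delta}+1)-9-s\ \le\ Q_{\min}(\epsilon)\ &\le\ k_{\min}(\epsilon).
\end{align}
\end{cor}

\begin{cor}\label{cor:worst}
For all $G$ and $m$,
\begin{equation}
\kappa_m^*-1\le k_{\rm wc}\le\beta\kappa_m^*+6,\qquad
\kappa_m^*-6\log(\kappa_m^*+1)-O(1)\le Q_{\rm wc}\le k_{\rm wc}.
\end{equation}
Moreover, $\max_h\kappa(h)=\max_{p\text{ prime}}\max_h\log_pR_p(h)$.
\end{cor}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper} with $s=4$. The sample lower bound follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:bounded}. For queries, Corollary~\ref{cor:tbounded} and Lemmas~\ref{lem:bounded} and \ref{lem:inj} give
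\[
2/3\le2^{t-\kappa_m^*}+C_0T^3/|G|\le(1+C_0)2^{t-\kappa_m^*},
\]
so $t\ge\kappa_m^*-O(1)$.

For the last claim, let $R_d^*=\max_hR_d(h)$. A $dd'$-th root is a $d'$-th root of a $d$-th root, so $R^*_{dd'}\le R_d^*R_{d'}^*$. Hence $\log_dR_d^*$ is maximized at a prime.
\end{proof}

\begin{ex}[Abelian groups]
Let $G$ be abelian with $r$ invariant factors. Then $R_d(h)=|\{g:g^d=1\}|\le d^r$, with equality for any prime dividing the smallest invariant factor. So $\kappa_m(h)=\max\{r,\log_m|G|\}$ for all $h$. For $G=\Z_2^n\times\Z_{2^n}$ and $m=|G|$, the sample complexity is $n+O(1)$, whereas $\log|G|/\log g(G)=2$.
\end{ex}

\begin{ex}[Two slices]
For $m=2$ we have $\kappa_m(h)=\log|G|$. The query complexity of the ordinary hidden shift problem therefore lies between $\log|G|-6\log\log|G|-O(1)$ and $\log|G|+6$ for \emph{every} finite group.

A hidden shift oracle over $\Z_N$ is an HSP oracle over the dihedral group of order $2N$. That HSP thus needs $\log N-O(\log\log N)$ queries, so the threshold of \cite{BCvD} is also a lower bound for arbitrary query algorithms. In the same way, $G=\Z_2^{n-1}$ shows that finding the period in Simon's problem on $n$ bits needs $n-O(\log n)$ queries. This gives the optimal leading constant for the search version of the $\Omega(n)$ bound in \cite{KNP}.
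\end{ex}

\begin{ex}[Dependence on the success probability]
Let $G$ be dihedral of order $2p$, with $p$ an odd prime, and let $m=|G|$. For a rotation $h\ne1$, the number $R_d(h)$ equals $\gcd(d,2p)$ if $p\mid d$, and $1$ otherwise. So $\kappa(h)=1$. The other $p+1$ elements have $R_2(h)=p+1$, so $\kappa(h)=\log p+O(1)$. Hence $k_{\min}(\epsilon)=O(1)$ for fixed $\epsilon<1/2$, while $k_{\min}(\epsilon)=\log p+O(1)$ for fixed $\epsilon\in(1/2,1)$. Under the uniform prior, the order of growth can therefore depend on $\epsilon$, contrary to a remark in \cite[Section 4.1]{Zhou}.
\end{ex}

\subsection{The symmetric group}

Let $Z(x)$ be the centralizer of $x\in S_n$. An element of $Z(x)$ is determined by the image of one point from each cycle of $x$, so $|Z(x)|\le n^{\cyc(x)}$. If $g$ and $ugu^{-1}$ are both $d$-th roots of $x$, then $u\in Z(x)$. The $d$-th roots of $x$ of a given cycle type thus form a single orbit of $Z(x)$ under conjugation. Consequently
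\begin{equation}\label{eq:roots}
R_d(h)\le e^{3\sqrt n}\max_{g:\,g^d=h^d}\frac{n^{\cyc(g^d)}}{|Z(g)|}\le e^{3\sqrt n}\,n^{\cyc(h^d)}.
\end{equation}

\begin{prop}\label{prop:longest}
With probability $1-o(1)$, a uniformly random $h\in S_n$ satisfies
\begin{equation}
\kappa(h)=L(h)+O\Bigl(\frac{n(\ln\ln n)^3}{\ln n}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Write $L=L(h)$; we may assume $h\ne1$. Replacing a longest cycle of $h$ by any other $L$-cycle on the same points leaves $h^L$ unchanged. So $R_L(h)\ge(L-1)!\ge(L/e)^L/L$, and
\[
\kappa(h)\ge L-1-\frac L{\ln L}\ge L-O\Bigl(\frac n{\ln n}\Bigr).
\]

For the upper bound, let $L_1,L_2,\dots$ be the cycle lengths of $h$. Put
\[
y:=\frac n{\ln^4n},\qquad W:=\sum_{i<j:\ L_i,L_j>y}\ln\gcd(L_i,L_j).
\]
We have $\ln\gcd(a,b)\le\sum_{r\mid a,\,r\mid b}\ln r$, so Lemma~\ref{lem:perm} gives
\[
\mathbb EW\le\sum_{r\ge2}\ln r\,\Bigl(\sum_{y<a\le n,\ r\mid a}\frac1a\Bigr)^2\le\bigl(1+\ln(n/y)\bigr)^2\sum_{r\ge2}\frac{\ln r}{r^2}=O\bigl((\ln\ln n)^2\bigr).
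\]
Also $\mathbb E\cyc(h)\le1+\ln n$. By Markov's inequality, with probability $1-o(1)$ we have $W\le(\ln\ln n)^3$ and $\cyc(h)\le\ln^2n$. Fix such an $h$, with $n$ large.

Let $d\ge2$ be arbitrary. Put $a_i=\gcd(d,L_i)$ and $I=\{i:a_i>y\}$. The $i$-th cycle of $h$ splits into $a_i$ cycles of $h^d$, so $\cyc(h^d)\le|I|L+n/\ln^2n$. By \eqref{eq:roots},
\begin{equation}\label{eq:num}
\ln R_d(h)\le|I|L\ln n+O(n/\ln n).
\end{equation}
If $I$ is empty, this gives $\log_dR_d(h)=O(n/\ln n)$. Otherwise we use
\[
d\ge\lcm(a_i:i\in I)\ge\frac{\prod_{i\in I}a_i}{\prod_{i<j\text{ in }I}\gcd(a_i,a_j)}.
\]
The second inequality follows by induction from $\gcd(\lcm(a_1,\dots,a_{j-1}),a_j)\le\prod_{i<j}\gcd(a_i,a_j)$. Since $a_i\mid L_i$, we obtain $\ln d\ge|I|\ln y-W\ge|I|(\ln y-W)$. Dividing \eqref{eq:num} by $\ln d$ gives
\[
\log_dR_d(h)\le L\,\frac{\ln n}{\ln y-W}+O\Bigl(\frac n{\ln n}\Bigr)\le L+O\Bigl(\frac{n(\ln\ln n)^3}{\ln n}\Bigr),
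\]
uniformly in $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sn}]
By Proposition~\ref{prop:longest} and Lemma~\ref{lem:perm},
\begin{equation}\label{eq:dickman}
\Pr[\kappa(h)\le(x+o(1))n]\to\varrho(1/x)\qquad\text{for each fixed }x>0.
\end{equation}
Take $s=\sqrt n$. For $m=n!$ we have $\beta=1$ and $\kappa_m=\kappa$, so Theorem~\ref{thm:main} and \eqref{eq:dickman} prove the second assertion.

For general $m$, put $A=\max\{e^{-1/3}n,\log_mn!\}$ and fix $0<\eta<1/10$. For $k\le(1-\eta)A$ and large $n$, inequality \eqref{eq:main-query} gives
\[
p_k^Q\le\Phi((1-\eta/2)A)+o(1).
\]
The first term is $0$ if $A=\log_mn!$. Otherwise it is at most $2/3+\ln(1-\eta/2)+o(1)$, by \eqref{eq:dickman}. So $p_k^Q<2/3$ for large $n$.

Now let $k=\lceil(1+\eta)A\rceil$. Then $n!\,m^{-k}\le2^{-\eta A}=o(1)$. If $m\ge\sqrt n$, then $\beta=1+o(1)$. If $m<\sqrt n$, then $A\ge(2-o(1))n$ and $\beta\le1.21$. In both cases $k/\beta-s\ge(1+\eta/2)e^{-1/3}n$ for large $n$. Proposition~\ref{prop:upper} and \eqref{eq:dickman} give
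\[
p_k^*\ge2/3+\ln(1+\eta/2)-o(1),
\]
which exceeds $2/3$ for large $n$. Thus $(1-\eta)A\le Q_{\min}(2/3)\le k_{\min}(2/3)\le(1+\eta)A+1$ for large $n$, and $\eta$ was arbitrary.
\end{proof}

The worst case is harder by a logarithmic factor.

\begin{cor}
For $G=S_n$ and $m=n!$, both $k_{\rm wc}$ and $Q_{\rm wc}$ equal $(\tfrac12+o(1))\,n\log n$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:worst}, it suffices to estimate $\log_pR_p(h)$ for primes $p$. The involutions that exchange two fixed disjoint sets of size $\lfloor n/2\rfloor$ show that $R_2(1)\ge\lfloor n/2\rfloor!$. This gives the lower bound.

The number of permutations with $j$ cycles is the coefficient of $x^j$ in $x(x+1)\cdots(x+n-1)$, which is at most $2^nn^{n-j}$. Hence $|Z(g)|\ge n^{\cyc(g)}(2e)^{-n}$. Only cycles of length divisible by $p$ split in $g^p$, so $\cyc(g^p)-\cyc(g)\le(1-1/p)n$. Now \eqref{eq:roots} yields
\[
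\log_pR_p(h)\le\frac{1-1/p}{\log p}\,n\log n+O(n)\le\frac12\,n\log n+O(n).\qedhere
\]
\end{proof}

\section{Conclusion}

The number of samples or queries needed to find a generalized hidden shift $h$ is governed by $\kappa_m(h)$, which counts the elements that share a power with $h$. For a random permutation and $m=n!$, this statistic is asymptotic to the length of the longest cycle. This closes the gap left in \cite{Zhou} for $S_n$, including the leading constant. The query lower bound shows that, for every finite group and every $m$, arbitrary use of the oracle improves on samples by at most a factor $\beta\le1.21$ and lower-order terms.

We have not determined whether the additive logarithm in \eqref{eq:main-query} is necessary, nor the exact leading constant for all groups when $m\ge3$ is bounded. Our upper bounds use the pretty good measurement, and we make no claim about its running time.

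\begin{thebibliography}{99}
\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. European Mathematical Society, 2003.
\bibitem{BCvD} D.~Bacon, A.~M.~Childs and W.~van Dam. Optimal measurements for the dihedral hidden subgroup problem. \emph{Chicago J. Theoret. Comput. Sci.}, 2006. arXiv:quant-ph/0501044.
\bibitem{CvD} A.~M.~Childs and W.~van Dam. Quantum algorithm for a generalized hidden shift problem. \emph{Proc. SODA}, 2007. arXiv:quant-ph/0507190.
\bibitem{CW} A.~M.~Childs and P.~Wocjan. On the quantum hardness of solving isomorphism problems as nonabelian hidden shift problems. \emph{Quantum Inf. Comput.} 7, 2007. arXiv:quant-ph/0510185.
\bibitem{EH} M.~Ettinger and P.~H{\o}yer. On quantum algorithms for noncommutative hidden subgroups. \emph{Adv. Appl. Math.} 25, 2000.
\bibitem{EHK} M.~Ettinger, P.~H{\o}yer and E.~Knill. The quantum query complexity of the hidden subgroup problem is polynomial. \emph{Inform. Process. Lett.} 91, 2004.
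\bibitem{KNP} P.~Koiran, V.~Nesme and N.~Portier. The quantum query complexity of the abelian hidden subgroup problem. \emph{Theoret. Comput. Sci.} 380, 2007.
\bibitem{LCEB} Y.~Liu, J.~Carrasco, J.~Eisert and A.~Bellante. The power of oracle access: Optimal sample and query complexity of the abelian state hidden subgroup problem. arXiv:2609.35656, 2026.
\bibitem{Montanaro} A.~Montanaro. On the distinguishability of random quantum states. \emph{Comm. Math. Phys.} 273, 2007.
\bibitem{Nayak} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. \emph{Proc. FOCS}, 1999.
\bibitem{Shor} P.~W.~Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{Simon} D.~R.~Simon. On the power of quantum computation. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{Zhandry15} M.~Zhandry. A note on the quantum collision and set equality problems. \emph{Quantum Inf. Comput.} 15, 2015. arXiv:1312.1027.
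\bibitem{Zhandry19} M.~Zhandry. How to record quantum queries, and applications to quantum indifferentiability. \emph{Proc. CRYPTO}, 2019.
\bibitem{Zhou} J.~Zhou. On the sample complexity of the generalized hidden shift problem over arbitrary finite groups. arXiv:2609.05828, 2026.
\end{thebibliography}

\end{document}
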